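\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{frontmatter}

\title{Percolation line and layering transition of a quasi-two-dimensional adsorbed film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The percolation line of an adsorbed film is located exactly with respect to the coexistence curve of its first layering transition. The film is described by the multilayer lattice gas in a slit pore of any width with one strongly attractive wall. This system has no particle--hole symmetry, and its clusters are not planar, since molecules above the first layer form bridges. It is proved that at every point of coexistence the liquid contains an infinite network and the vapor contains none. This holds for all definitions of a bond between Mayer bonds and plain contacts. The percolation lines of all these definitions therefore follow the coexistence line exactly and merge at its end point. If this end point is a critical point, the threshold coverage tends to the critical coverage. The proof shows that the rare molecules above the first layer cannot destroy the planar network of vacancies which any phase coexistence requires.
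\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{Intro}
Water adsorbed at a hydrophilic surface changes its state in two ways when the coverage grows. At low temperatures it condenses into a dense monolayer by a first-order layering transition. At higher temperatures the coverage varies smoothly, but the hydrogen-bonded clusters still join into an infinite network at some threshold. Oleinikova, Brovchenko and Geiger \cite{OBG} located this threshold for TIP4P water about 25 K above the critical temperature of the layering transition. They found it compatible with a percolation line that starts at the critical point. Simulations cannot decide whether the line hits this point or only passes close to it. For bulk water the same question was still regarded as open in later work \cite{Skvor}.

Exact answers are known when either planarity or symmetry is available. In the planar lattice gas (2D Ising model), clusters of neighboring particles begin to percolate precisely at condensation \cite{CNPR,Russo,Higuchi}. This remains true when diagonal contacts are added \cite{Russo,BK}. In any dimension, particle--hole symmetry makes the Coniglio--Klein droplets critical at the critical point \cite{CK}. Without symmetry, Chayes, Machta and Redner \cite{CMR} characterized phase coexistence by percolation, but their clusters are built from two copies of the system and are not the clusters of one sample.

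For non-planar clusters the coincidence can fail. The dilute phase percolates below the critical temperature in three dimensions according to simulations \cite{MK}, and provably so in high dimensions \cite{ABL}. A similar shift was expected in the plane for bonds longer than the diagonal \cite{BK}. Recent simulations show, however, that the critical state survives such bonds within a range of bond probabilities \cite{Chen}.

An adsorbed film is neither planar nor symmetric. Molecules outside the first layer carry connections over chains of vacancies, and their attraction moves the critical point to an unknown position. These molecules are rare at a strong wall, but rarity alone settles nothing: in independent percolation, arbitrarily rare extra connections typically shift the threshold \cite{AG}.

The first goal of this paper is to prove that no such shift occurs anywhere on the coexistence curve of a strongly bound film. The second is to deduce that the percolation line leaves this curve exactly at its end point, for a whole family of bond definitions. We use the standard lattice model of layering transitions \cite{dOG}. To our knowledge, this is the first proof of the picture proposed in \cite{OBG} for an interacting multilayer film. No simulations are used.

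\section{Methods}
\label{Methods}
The pore consists of the sites $u=(x,j)$ with $x\in\mathbb Z^2$ and $j=1,\dots,K$, where $K\ge2$ is any finite width. The sites with a given $x$ form a \emph{column}, and the layers $j\ge2$ are called \emph{upper layers}. Occupation numbers $n_u\in\{0,1\}$ have the grand canonical energy
\begin{equation}
\label{H}
H=-\sum_{\langle uv\rangle}\varepsilon_{uv}n_un_v-\sum_{u=(x,j)}(\mu+U_j)\,n_u ,
\end{equation}
where the first sum runs over nearest neighbors. Within the first layer $\varepsilon_{uv}=\varepsilon>0$. The other couplings lie in $[0,\varepsilon]$ and depend only on the layers of $u$ and $v$. The usual model has $\varepsilon_{uv}=\varepsilon$ throughout. We put $k_B=1$, $\beta=1/T$ and $J=\beta\varepsilon$. The wall is assumed to bind the first layer strongly:
\begin{equation}
\label{wall}
U_1-U_j\ge 20\,\varepsilon\qquad (j\ge2).
\end{equation}

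Let $\nu^+_{T,\mu}$ and $\nu^-_{T,\mu}$ be the Gibbs states obtained with occupied and with empty lateral boundaries. Their coverages, that is, their mean numbers of molecules per column, are $C^+$ and $C^-$. At $T=0$ the first layer fills at $\mu=-U_1-2\varepsilon$. We therefore define the coexistence set of the first layering transition as
\[
\mathcal L=\{(T,\mu):\ T>0,\ \ \mu\le -U_1-\varepsilon,\ \ \nu^+_{T,\mu}\ne\nu^-_{T,\mu}\}.
\]
Theorem 3 shows that the cutoff on $\mu$ is never approached. On $\mathcal L$ we call $\nu^+$ the liquid and $\nu^-$ the vapor.

We write $P\preceq P'$ for stochastic domination, which means that samples of the two laws can be coupled so that the first lies below the second. A \emph{Bernoulli$(p)$ field} consists of independent variables equal to 1 with probability $p$. Three known facts are used.

(i) The states $\nu^\pm$ are positively associated (FKG), mixing under each horizontal translation, and invariant under the symmetries of $\mathbb Z^2$. They increase with $\mu$, and every Gibbs state lies between them. They coincide for all but countably many $\mu$, so that $\nu^+_{T,\mu}\preceq\nu^-_{T,\mu'}$ for $\mu<\mu'$ \cite{GHM,LML}.

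(ii) Let $P$ and $P'$ be strictly positive laws of finitely many occupation numbers. If $P(n_u=1\,|\,\eta)\le P'(n_u=1\,|\,\eta')$ for all $u$ and all configurations $\eta\le\eta'$ of the other sites, then $P\preceq P'$ (Holley's criterion \cite{GHM}). Also, if each variable of an enumerated field equals 1 with conditional probability at most $p$ given the earlier ones, then the field is dominated by Bernoulli$(p)$. The analogous lower bound holds as well.

(iii) Let a 0--1 field on $\mathbb Z^2$ be positively associated, invariant and ergodic under each of the two translations, and invariant under the axis reflections. If the ones percolate, then all clusters of zeros are finite almost surely, even when diagonal neighbors count as connected (Gandolfi, Keane and Russo \cite{GKR}).

Two occupied neighboring sites form a \emph{contact}. A contact is declared a \emph{Mayer bond} independently with probability
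\begin{equation}
\label{mayer}
p_{uv}=1-e^{-\beta\varepsilon_{uv}} .
\end{equation}
This choice has two physical meanings. Suppose that the attraction is due only to hydrogen bonds, each of statistical weight $w$. Then $e^{\beta\varepsilon}=1+w$, and the hydrogen bonds are exactly the Mayer bonds. Also, (\ref{mayer}) is the probability that a pair moving in a plane is bound in the sense of Hill \cite{Hill}.

Let $\mu_0(T)$ be the infimum of those $\mu$ at which contacts percolate in $\nu^+_{T,\mu}$, and let $\mu_1(T)$ be the same infimum for Mayer bonds. Clearly $\mu_0\le\mu_1$. Consider any definition of a hydrogen bond which selects a set of contacts containing the Mayer bonds. By (i), in every Gibbs state such bonds percolate for $\mu>\mu_1(T)$ and do not percolate for $\mu<\mu_0(T)$. By a \emph{threshold coverage} at temperature $T$ we mean the coverage of any translation-invariant Gibbs state with $\mu_0(T)\le\mu\le\mu_1(T)$.

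Given all other sites, $u$ is occupied with probability $f(g_u)$, where
\begin{equation}
\label{local}
f(g)=\frac1{1+e^{-g}},\qquad g_u=\beta\Big(\mu+U_j+\sum_v\varepsilon_{uv}n_v\Big).
\end{equation}
One neighbor changes this probability by at most $J/4$. Dobrushin's criterion \cite{FV} thus gives uniqueness when $6J/4<1$, so $J\ge2/3$ on $\mathcal L$.

For $\mu\le-U_1-\varepsilon$ we have $g_u\le4J$ in the first layer. By (\ref{wall}), $g_u\le-15J$ in the upper layers. Put
\[
a=\frac1{1+e^{4J}},\qquad t=e^{-15J},\qquad \delta=\frac t{1+t},\qquad q=70\,t .
\]
Whatever the rest of the configuration is,
\begin{equation}
\label{bounds}
\begin{array}{l}
\mbox{a first-layer site is empty with probability at least } a,\\
\mbox{an upper site is occupied with probability at most } \delta .
\end{array}
\end{equation}
For $J\ge2/3$ one has $a^2\ge0.87\,e^{-8J}$ and $q\le0.66\,e^{-8J}<0.01$. Hence on $\mathcal L$
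\begin{equation}
\label{key}
q\le a^2(1-q).
\end{equation}
Since $\delta<1/5$, counting self-avoiding paths shows that a Bernoulli$(\delta)$ field on the upper layers has only finite clusters.

\section{Results}
\label{Results}
The first result describes the two coexisting phases. The other two locate the percolation line.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $(T,\mu)\in\mathcal L$.}

\emph{(a) In the liquid, Mayer bonds percolate almost surely. The mean number of molecules per column in infinite Mayer clusters is at least $C^+-C^->0$.}

\emph{(b) In the vapor, all contact clusters are finite almost surely.}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $(T_*,\mu_*)$ belong to the closure of $\mathcal L$, with $T_*>0$. There is a constant $\kappa$ such that, for all $T$ close to $T_*$,}
\begin{equation}
\label{lip}
|\mu_i(T)-\mu_*|\le\kappa\,|T-T_*|,\qquad i=0,1 .
\end{equation}
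\emph{In particular, $\mu_0(T_*)=\mu_1(T_*)=\mu_*$.}

\medskip\noindent\textbf{Theorem 3.} \emph{The set $\mathcal L$ has a point at every sufficiently low temperature. It lies in the region $T\le3\varepsilon/2$, $\mu\le-U_1-2\varepsilon$. Let $T_c$ be the supremum of its temperatures. Then $\mathcal L$ has a single end point $(T_c,\mu_c)$, and both percolation lines pass through it and satisfy (\ref{lip}) there. As $T\to T_c$, all limit points of the threshold coverages lie in $[C^-(T_c,\mu_c),C^+(T_c,\mu_c)]$. If the end point is a critical point, meaning that its Gibbs state is unique, all threshold coverages converge to the critical coverage.}

\medskip
We start from two independent samples, $\sigma$ of the liquid and $\tau$ of the vapor. Let
\[
D=\{u:\ \sigma_u=1,\ \tau_u=0\}.
\]
The following lemma is due to Chayes, Machta and Redner \cite{CMR}, and is closely related to the disagreement percolation of van den Berg \cite{vdB}. We include its short proof.

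\medskip\noindent\textbf{Lemma 1.} \emph{The probability that $u$ lies on an infinite path in $D$ made of Mayer bonds of $\sigma$ is at least $\nu^+(n_u)-\nu^-(n_u)$.}

\smallskip\noindent\emph{Proof.} Work in a finite box, with $\sigma=1$ and $\tau=0$ outside. Put $m=\sigma+\tau$ and $d=\sigma-\tau$. Then
\[
\sigma_u\sigma_v+\tau_u\tau_v=\tfrac12(m_um_v+d_ud_v),
\]
and the one-site terms of the energy depend only on $m$. Given $m$, the variables $d_u=\pm1$ on $\{m=1\}$ therefore form a zero-field Ising model with couplings $\varepsilon_{uv}/2$ and plus boundary condition.

The Fortuin--Kasteleyn (FK) bonds \cite{Grimmett} of this model join equal spins with probability (\ref{mayer}). The mean of $d_u$ thus equals the probability that Mayer bonds within $D$ join $u$ to the outside of the box. This is at most the probability that they join $u$ to the outside of a fixed smaller box, which is a local event. Let first the large box and then the small box grow. $\Box$

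\medskip
Distinct ordered states have different densities at some site. Summing Lemma 1 over a column and using ergodicity proves Theorem 1(a).

Part (b) is the main point. The infinite path in $D$ may use the upper layers, so it does not yet give a planar path of vacancies in the vapor. Even a planar path would not stop the molecules of the vapor from passing above it. Two lemmas remove these obstacles.

Call a cluster of occupied upper sites \emph{attached} if it contains a site of layer 2. The \emph{shadow} $S\subset\mathbb Z^2$ of a configuration is the set of columns that meet an attached cluster. It increases with the configuration.

\medskip\noindent\textbf{Lemma 2.} \emph{The shadow of a Bernoulli$(\delta)$ field on the upper layers is dominated by Bernoulli$(q)$, for every $K$.}

\smallskip\noindent\emph{Proof.} We use auxiliary noise, as in \cite{LSS}; see \cite{Spinka} for related domination results. Let $Z$ be an independent Bernoulli$(r)$ subset of $\mathbb Z^2$ with $r=48t$, and put $S'=S\cup Z$. Fix $x$, and let $G$ be an event that prescribes $S'$ on a finite set not containing $x$. By (ii), it is enough to show that $P(x\in S'\,|\,G)\le q$.

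Let $\Gamma$ be the union of the attached clusters that meet column $x$. It is finite, and it is nonempty exactly when $x\in S$. For a nonempty set $\gamma$, modify the configurations of $G\cap\{\Gamma=\gamma\}$ in two steps.

First empty all sites of $\gamma$. This map is one-to-one and multiplies probabilities by $t^{-|\gamma|}$. Then add to $Z$ all columns other than $x$ that meet $\gamma$. There are at most $|\gamma|-1$ of them, so the image retains at least a fraction $r^{|\gamma|-1}$ of the probability. The other attached clusters are untouched, so $S'$ is unchanged outside $x$ and the image lies in $G$. Therefore
\[
P(G,\ \Gamma=\gamma)\le t^{|\gamma|}\,r^{1-|\gamma|}P(G)=r\,48^{-|\gamma|}P(G).
\]

Each $\gamma$ is a disjoint union of connected sets that meet both column $x$ and layer 2. Such a set with $k$ sites contains one of the $k$ sites $(x,2),\dots,(x,k+1)$. At most $36^{k-1}$ connected sets of size $k$ contain a given site, since each is traced by a walk of $2(k-1)$ steps. As
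\[
\sum_{k\ge1}k\,36^{k-1}48^{-k}=\tfrac13 ,
\]
the sum of $48^{-|\gamma|}$ over nonempty $\gamma$ is at most $e^{1/3}-1$. The event $x\in Z$ is independent of $G$. Hence
\[
P(x\in S'\,|\,G)\le r+r(e^{1/3}-1)<70\,t=q .\qquad\Box
\]

\medskip
The next lemma shows that deleting some ones from a correlated field pays for inserting others. It is in the spirit of the movability properties studied in \cite{BHS}.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $V$ be a 0--1 field on $\mathbb Z^2$ in which each variable equals 1 with conditional probability at least $a$, given all the others. Select sites independently with probability $s$, and replace the values there by independent Bernoulli$(a)$ variables. The resulting field $V^s$ satisfies $V^s\preceq V$.}

\smallskip\noindent\emph{Proof.} Fix the selected set $R$, which is independent of $V$, and condition on $V$ outside $R$. Reveal the sites of $R$ one at a time. Each equals 1 with conditional probability at least $a$, so $V$ on $R$ dominates Bernoulli$(a)$ by (ii). Now average over the values outside $R$, and then over $R$. $\Box$

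\medskip\noindent\emph{Proof of Theorem 1(b).} Let $V_x=1-\tau_{(x,1)}$ mark the first-layer vacancies of the vapor. By (\ref{bounds}), $V$ satisfies the hypothesis of Lemma 3. Let $A$, $B$ and $B'$ be Bernoulli fields on $\mathbb Z^2$ of densities $1-a$, $q$ and $q$, independent of each other and of $V$. Define
\[
Y_x=\max(V_xA_x,\,B_x),\qquad X_x=V_x(1-B'_x).
\]
The field $Y$ will cover the disagreement between the phases. The field $X$ will mark vacancies that are not bridged.

\emph{Step 1: $Y$ percolates.} By (\ref{bounds}), $\sigma$ is dominated by a product field of density $1-a$ in the first layer and $\delta$ above it. Since $\sigma$ is independent of $\tau$, Lemma 2 lets us couple the fields so that the first layer of $\sigma$ lies below $A$ and its shadow lies in $B$.

By Lemma 1, $D$ contains an infinite path with positive probability. This path meets the first layer, because upper clusters are finite. From then on, each of its upper sites belongs to an attached cluster of $\sigma$, and each of its first-layer sites has $V_xA_x=1$. Its projection to $\mathbb Z^2$ is thus an infinite connected subset of $\{Y=1\}$.

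\emph{Step 2: $Y\preceq X$.} Given $V$, the variables $Y_x$ are independent, with
\[
P(Y_x=1\,|\,V)=\begin{cases}1-a(1-q)&\mbox{if }V_x=1,\\ q&\mbox{if }V_x=0.\end{cases}
\]
Take $s=q/[a(1-q)]$, which is at most $a$ by (\ref{key}). By Lemma 3, $X$ dominates the field $X^s_x=V^s_x(1-B'_x)$. Given $V$, these variables are also independent, with
\[
P(X^s_x=1\,|\,V)=\begin{cases}(1-q)(1-s+sa)=1-q/a&\mbox{if }V_x=1,\\ (1-q)sa=q&\mbox{if }V_x=0.\end{cases}
\]
Inequality (\ref{key}) says precisely that $1-q/a\ge1-a(1-q)$. Hence $Y\preceq X^s\preceq X$, and $X$ percolates with positive probability.

\emph{Step 3: the zeros of $X$ do not percolate.} The field $X$ is an increasing function of the independent, positively associated fields $V$ and $1-B'$. It is therefore positively associated. By (i), it also has the symmetry and ergodicity required in (iii). Thus all clusters of $\{X=0\}$ are finite almost surely.

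\emph{Step 4: the vapor does not percolate.} Condition on the whole first layer of $\tau$. By (\ref{bounds}), its upper layers are still dominated by Bernoulli$(\delta)$. Using Lemma 2, we may therefore couple $\tau$ with $B'$ so that the shadow of $\tau$ lies in $B'$, while $B'$ stays independent of $V$. An infinite path of contacts in $\tau$ would meet the first layer. From then on it would project into $\{V=0\}\cup\{B'=1\}=\{X=0\}$, which contradicts Step 3. $\Box$

\medskip
To leave the coexistence curve we have to compare different temperatures. A comparable continuity property is known for the Kert\'esz line \cite{HK}.

\medskip\noindent\textbf{Lemma 4.} \emph{Fix a compact interval $I$ of positive temperatures and a number $M$. There is a constant $\kappa$ with the following property. Let $T,T'\in I$, $|\mu|\le M$ and $\mu'=\mu+\kappa|T-T'|\le\mu+\varepsilon$. If contacts percolate in $\nu^-_{T,\mu}$, they percolate in $\nu^-_{T',\mu'}$. The same holds for Mayer bonds, each taken at its own temperature.}

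\smallskip\noindent\emph{Proof.} Let $g$ and $g'$ be the local fields (\ref{local}) at the two state points, for the same configuration of neighbors. Put $\rho=\min(1,T/T')$. Both fields lie in a bounded interval that does not depend on $\kappa$, and on this interval the derivative of $\ln f$ is bounded below by a positive constant. For some $c$ independent of $\kappa$,
\[
g'-g\ge(\kappa/T'-c)\,|T-T'|,\qquad -\ln\rho\le c\,|T-T'| .
\]
Hence $\rho f(g')\ge f(g)$ if $\kappa$ is large enough.

Take a sample at $(T',\mu')$ in a finite box with empty boundary, and retain each molecule independently with probability $\rho$. Suppose that the thinned configuration outside $u$ is $\eta$. The original configuration there is at least $\eta$, so $u$ carries a retained molecule with conditional probability at least $\rho f(g'(\eta))\ge f(g(\eta))$. Apply (ii) and let the box grow. It follows that the thinned $\nu^-_{T',\mu'}$ dominates $\nu^-_{T,\mu}$, which settles the case of contacts.

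For Mayer bonds we obtain percolation in the thinned sample with bond probabilities $p_{uv}(T)$. We now replace the thinning of sites by a thinning of bonds, following Hammersley \cite{Ham}. Given the original sample, explore a cluster through contacts that lead to molecules not yet reached. Test the bond first, and look at the retention mark of the new molecule only if the bond is present. A molecule found to be retained joins the cluster at once, so each test succeeds with conditional probability at most $\rho\,p_{uv}(T)$.

The unthinned sample therefore percolates with bond probabilities $\rho\,p_{uv}(T)$. These are at most $p_{uv}(T')$, because $1-e^{-z}$ is concave and $1/T'\ge\rho/T$. $\Box$

\medskip\noindent\emph{Proof of Theorem 2.} Choose points $(T_k,\mu^{(k)})\in\mathcal L$ that converge to $(T_*,\mu_*)$. Theorem 1(a) gives $\mu_1(T_k)\le\mu^{(k)}$. Theorem 1(b) and (i) give $\mu_0(T_k)\ge\mu^{(k)}$. Both thresholds at $T_k$ are thus equal to $\mu^{(k)}$.

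Use Lemma 4 with an interval $I$ around $T_*$ and $M=|\mu_*|+3\varepsilon$. Let $T$ be close to $T_*$ and let $k$ be large. Passing from $T_k$ to $T$, with $\mu$ just above $\mu^{(k)}$, gives
\[
\mu_1(T)\le\mu^{(k)}+\kappa|T-T_k| .
\]
Suppose that $\mu_0(T)<\mu^{(k)}-\kappa|T-T_k|$. Then contacts percolate in $\nu^-_{T,\mu}$ for $\mu$ just below the right-hand side. Passing from $T$ to $T_k$ would give $\mu_0(T_k)<\mu^{(k)}$, which is false. Since $\mu_0\le\mu_1$, letting $k\to\infty$ proves (\ref{lip}). $\Box$

\medskip\noindent\emph{Proof of Theorem 3.} At $\mu=-U_1-2\varepsilon$, the energy (\ref{H}) is at least $\varepsilon/2$ per unlike pair in the first layer plus $16\varepsilon$ per upper molecule. Regard each column as one spin with $2^K$ values. There are exactly two ground states, the empty pore and the full monolayer. They obey the Peierls condition, and a change of $\mu$ lifts their degeneracy. Pirogov--Sinai theory \cite{FV} then gives coexistence near this value of $\mu$ at every sufficiently low temperature. The bound $T\le3\varepsilon/2$ was shown in Section \ref{Methods}.

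Suppose that a point of $\mathcal L$ had $\mu>-U_1-2\varepsilon$. The upper molecules only attract, so by (i) and (ii) the first layer of the vapor would dominate the dense state of the planar lattice gas at its symmetric point $\mu=-U_1-2\varepsilon$. Vacancies do not percolate in that state. Otherwise particles would percolate too, by symmetry and (i), contrary to (iii). But the vacancies $V\ge X$ of the vapor do percolate, by Step 2 above. Hence $\mu\le-U_1-2\varepsilon$ on $\mathcal L$.

The chemical potential is also bounded below on $\mathcal L$. Indeed, if $\mu<-U_1-6\varepsilon-T\ln5$, every site is occupied with conditional probability less than $1/5$, which contradicts Theorem 1(a). The closure of $\mathcal L$ therefore contains a point $(T_c,\mu_c)$. By Theorem 2, $\mu_c=\mu_0(T_c)$, so this point is unique, and (\ref{lip}) holds there.

Finally, take Gibbs states at points $(T,\mu)$ with $\mu_0(T)\le\mu\le\mu_1(T)$ and let $T\to T_c$. Then $\mu\to\mu_c$, so every weak limit is a Gibbs state at $(T_c,\mu_c)$. By (i), its coverage lies between $C^-$ and $C^+$. $\Box$

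\medskip
In one limit the end point can be described completely. Switch off the attraction between layers 1 and 2, but keep counting their contacts, so that the bridges remain. The first layer is then an independent planar lattice gas. The upper layers have a unique state by (\ref{bounds}) and Dobrushin's criterion. The end point is thus Onsager's critical point,
\[
T_c=\frac{\varepsilon}{2\ln(1+\sqrt2)},\qquad \mu_c=-U_1-2\varepsilon .
\]

\medskip\noindent\textbf{Proposition.} \emph{At this point all contact clusters are finite almost surely, but the mean size of the Mayer clusters is infinite.}

\smallskip\noindent\emph{Proof.} Mark the edges of the first layer independently with probability $p=2-\sqrt2$. The marked edges with equally occupied ends form the critical FK configuration. Neither this configuration nor its dual percolates, and its clusters are vacant independently with probability $1/2$ \cite{Grimmett}. Every finite set is therefore surrounded by circuits in infinitely many different clusters, and hence by a vacant circuit of marked edges.

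Produce each mark from two half-edge marks of probability $\sqrt p$. The sites whose four half-edges are all unmarked form a Bernoulli field of density $(1-\sqrt p)^4>0.003>q$, independent of the first layer. By Lemma 2 we may couple the upper layers so that their shadow lies in this field. The vacant circuits avoid it, so they enclose every contact cluster.

The Mayer probability in the first layer exceeds $p$. The mean Mayer cluster size is thus at least half of the mean FK cluster size. The latter is the critical Ising susceptibility, which is infinite. $\Box$

\section{Discussion}
\label{Discussion}
For the film (\ref{H}) with the wall (\ref{wall}), the percolation line and the coexistence curve are related exactly. The simulations of \cite{OBG} indicated that the line may run into the critical point. Here it is proved to reach the end point of the layering transition, although that point is not known explicitly. It was also noted in \cite{OBG} that phase separation may pre-empt percolation at low temperatures. Theorem 1 shows that it does so at every point of $\mathcal L$, however small the difference between the two phases.

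The result is insensitive to the definition of a bond. All definitions between Mayer bonds and contacts have the same threshold on the coexistence curve. Above $T_c$ their thresholds in $\mu$ differ by at most $2\kappa(T-T_c)$ near the end point. The condition on the wall does not depend on the pore width. There is also a purely thermodynamic consequence. By Theorem 2, $\mathcal L$ has at most one point at each temperature, so the upper layers cannot split the first layering transition into several.

The reason why bridges do not shift the threshold is visible in the proof. Coexistence forces an infinite path through sites that are empty in the vapor and also occupied in an independent sample of the liquid. The second requirement removes a fixed fraction of the vacancies. The vacancy network of the vapor therefore has a reserve which does not shrink near $T_c$, and Lemma 3 spends this reserve on the bridges. A network at an ordinary percolation threshold has no such reserve. The same mechanism may underlie the stable critical phase observed in \cite{Chen}, although our proof does not cover that model.

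Some restrictions of the kind imposed here are necessary. Independent bonds of probability below $1/5$ never percolate, and upper layers that percolate by themselves would do so in the vapor as well. The constant in (\ref{wall}) is nevertheless far from realistic. It makes the upper layers much more dilute than in the TIP4P film of \cite{OBG}, where up to 5\% of the molecules leave the first layer. The proof also uses the FKG property, which is not available for orientation-dependent water potentials.

Several questions remain open here. Outside the solvable limit, we have not proved that the Gibbs state at the end point is unique, or that there is no infinite cluster at that point. Uniqueness is needed only for the last sentence of Theorem 3. The critical exponents along the percolation line, the monotonic growth of the threshold coverage with temperature, and the two-peak distribution of the largest cluster reported in \cite{OBG} also lie beyond the present method.

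\end{document}
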